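\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Non-central Wishart distributions on symmetric cones]{On the parameters of non-central Wishart distributions on symmetric cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-central Wishart distribution on an irreducible symmetric cone can exist only if its shape parameter lies in the Wallach set and, in the discrete part of that set, bounds the rank of the non-centrality parameter. We give a short proof of this theorem of Mayerhofer which uses no special functions. The determinant is affine in directions of rank one. Because of this, the expected characteristic polynomial of a Wishart variable can be computed from the ordinary binomial series, and both conditions follow from the sign of one of its coefficients.
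\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be independent Gaussian vectors in $\mathbb R^m$ with a common positive definite covariance matrix $\Sigma$. The law of $S=\sum_i\xi_i\xi_i^\top$, found in the centered case by Wishart \cite{Wishart}, lives on the cone $\mathcal S_m^+$ of positive semidefinite matrices. For positive definite $u$,
\begin{equation}\label{eq:matrixLT}
\E\exp(-\tr(uS))=\det(I_m+2\Sigma u)^{-\beta}\exp\bigl(-\tr((u^{-1}+2\Sigma)^{-1}\Omega)\bigr),
\end{equation}
where $\beta=n/2$ and $\Omega=\sum_i(\E\xi_i)(\E\xi_i)^\top$. For arbitrary $\beta\geq0$ and $\Omega\in\mathcal S_m^+$, a probability measure on $\mathcal S_m^+$ with this Laplace transform is called a non-central Wishart distribution $\Gamma(\beta,\Sigma;\Omega)$.\footnote{This is the parametrization of \cite[Section 4]{May19} and, up to a factor $2$ in $\Sigma$, of \cite{GMM}. The formula in the introduction of the preprint of \cite{May19} has in effect $\Sigma\Omega+\Omega\Sigma$ in place of $\Omega$. We read it as \eqref{eq:matrixLT}, since that substitution can lower the rank, as it does for $\Sigma=\diag(1,4)$ and $\Omega=\left(\begin{smallmatrix}5&4\\4&5\end{smallmatrix}\right)$.} For small $\beta$, the Gaussian examples are the only ones:

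\begin{theorem}\label{th:matrix}
If $\Gamma(\beta,\Sigma;\Omega)$ exists on $\mathcal S_m^+$ and $2\beta<m-1$, then $2\beta$ is an integer and $\rank(\Omega)\leq2\beta$.
\end{theorem}

The condition on $\beta$ is due to Gindikin \cite{Gindikin} for $\Omega=0$, and to Peddada and Richards \cite{PR} for $\Omega$ of rank one. Mayerhofer \cite{May13} obtained it in general, along with the bound $\rank(\Omega)\leq2\beta+1$. The sharp bound was proved by Letac and Massam \cite{LM}, who compute the singular part of the distribution at $2\beta=m-1$, and by Graczyk, Ma\l ecki and Mayerhofer \cite{GMM}, who use Wishart processes and their semigroups.

Mayerhofer \cite{May19} then extended the result to all irreducible symmetric cones. On a cone of rank $r$ with Peirce invariant $d$, the statement is the same with $r$ in place of $m$ and $2\beta/d$ in place of $2\beta$ (Theorem \ref{th:main} below). His argument expresses moments of zonal polynomials through the generating function of the generalized Laguerre polynomials. It then identifies zonal polynomials with Jack polynomials, in order to apply Kaneko's formula for generalized binomial coefficients.

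This paper proves Mayerhofer's theorem, for all cones at once, from a single quadratic relation. Regard power series in $u$ as differential operators, and identify two of them if they act in the same way on the determinant. Then
\[
u^2\equiv-\tfrac d2\tr(u)\,u .
\]
Every power of $u$ thus becomes a scalar multiple of $u$, and the Wishart moment generating function turns into a combination of binomial series with exponents $2\beta/d-j$. Apart from the textbook facts on Jordan algebras listed in Appendix \ref{app}, nothing is quoted. In particular we use no zonal or Jack polynomials, no stochastic calculus, no analytic continuation and no limits of measures. Neither Gindikin's theorem nor the Cayley identity is assumed.

Several ingredients are borrowed. Testing a Laplace transform against a non-negative polynomial is the method of Shanbhag \cite{Shanbhag} and of Casalis and Letac \cite{CL}; see \cite[Appendix A]{Sokal}. Elementary symmetric functions serve as test polynomials in \cite{PR,GMM,May19}, and our concluding sign argument is the one used for Wishart processes in \cite[Section 2]{GMM}. Rescaling $\Omega$ by an exponential tilt appears in \cite{May13,LM}. The quadratic operators annihilating a symmetric determinant are known from apolarity theory \cite{Shafiei}, and affinity in rank one directions is used in \cite{MSS} to write expected characteristic polynomials through differential operators. Closest in spirit are the Grassmann algebra proofs of Cayley identities by Caracciolo, Sokal and Sportiello \cite{CSS}: a matrix $u=(\psi_i\bar\psi_j)$ built from anticommuting variables satisfies our relation with $d=2$. Our contribution is to derive the relation directly on every irreducible symmetric cone, and to apply it to the non-central moment generating function.

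\subsection*{Program}
Section \ref{sec:relation} establishes the quadratic relation. Section \ref{sec:wishart} turns it into a moment formula and proves Theorem \ref{th:main}, of which Theorem \ref{th:matrix} is a special case. Appendix \ref{app} states the facts (J1)--(J3) about Jordan algebras that are used, with their meaning for matrices.

\section{A Quadratic Relation for the Determinant}\label{sec:relation}

Let $C$ be a closed irreducible symmetric cone with interior $C^\circ$, realized as the set of squares in a simple Euclidean Jordan algebra $V$. We write $e$ for the unit, $r$ for the rank, $d$ for the Peirce invariant, $\Delta$ for the determinant and $P$ for the quadratic representation, and put $\langle x,y\rangle=\tr(xy)$. We assume $r\geq2$, since for $r=1$ the theorem imposes no condition.

Let $f$ be a formal power series in the coordinates of $u\in V$. Replacing each linear form $\langle a,u\rangle$ by the directional derivative $\partial_a$ gives an operator $f(\partial)$ on the polynomials on $V$. We write
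\[
f\equiv g\qquad\text{if}\qquad f(\partial)\Delta=g(\partial)\Delta .
\]
The series $f\equiv0$ form an ideal, because $(gf)(\partial)=g(\partial)f(\partial)$. Terms of degree greater than $r$ annihilate $\Delta$, so only finitely many terms of a series matter. Hence congruences may be added and multiplied, and a congruence between series without constant term may be exponentiated. For $V$-valued series, $\equiv$ is understood in each coordinate.

\begin{lemma}\label{lem:relation}
Let $z=\frac d2\tr(u)$. Then $u^2\equiv-zu$, and consequently $u^p\equiv(-z)^{p-1}u$ for every $p\geq1$.
\end{lemma}

\begin{proof}
Let $c$ be a primitive idempotent and $x\in C^\circ$. By (J2), $y=P(x^{-1/2})c$ has rank one, and
\[
\Delta(x+sc)=\Delta(x)\Delta(e+sy)=\Delta(x)(1+s\tr y).
\]
So the polynomial $\partial_c^2\Delta$ vanishes on $C^\circ$, and therefore on $V$. That is,
\begin{equation}\label{eq:square}
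\langle c,u\rangle^2\equiv0\qquad\text{for every primitive idempotent }c.
\end{equation}

Take any Jordan frame $c_1,\dots,c_r$ and put $u_j=\langle c_j,u\rangle$. Let $j\geq2$, and let $v$ be a unit vector in the Peirce space $V_{1j}$. By (J3), the elements $c_\pm=\frac12(c_1+c_j)\pm v/\sqrt2$ are idempotents of trace one, hence primitive. Applying \eqref{eq:square} to $c_\pm$, and then to $c_1$ and $c_j$, gives
\[
0\equiv\langle c_+,u\rangle^2+\langle c_-,u\rangle^2
=\tfrac12(u_1+u_j)^2+\langle v,u\rangle^2
\equiv u_1u_j+\langle v,u\rangle^2 .
\]
Let $B_j$ be an orthonormal basis of $V_{1j}$; it has $d$ elements. Multiplication by $c_1$ acts as $1$ on $\mathbb Rc_1$, as $\frac12$ on each $V_{1j}$, and as $0$ on the other Peirce spaces. Using $u_1^2\equiv0$ and $\tr(u)=u_1+\dots+u_r$, we obtain
\[
\langle c_1,u^2\rangle=\langle c_1u,u\rangle
=u_1^2+\frac12\sum_{j=2}^r\sum_{v\in B_j}\langle v,u\rangle^2
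\equiv-\frac d2\,u_1\sum_{j=2}^ru_j
\equiv-z\langle c_1,u\rangle .
\]
Members of Jordan frames span $V$ by (J1), so $u^2\equiv-zu$. Multiplying repeatedly by $u$ gives the second claim.
\end{proof}

\section{Non-central Wishart Distributions on Symmetric Cones}\label{sec:wishart}

\subsection{Definition and standardization}

\begin{definition}
Let $\beta\geq0$, $\Sigma\in C^\circ$ and $\Omega\in C$. We say that $\Gamma(\beta,\Sigma;\Omega)$ exists if there is a $C$-valued random variable $S$ such that, for all $u\in C^\circ$,
\begin{equation}\label{eq:LT}
\E\exp(-\langle u,S\rangle)=\Delta\bigl(e+2P(\sqrt\Sigma)u\bigr)^{-\beta}\exp\bigl(-\langle(u^{-1}+2\Sigma)^{-1},\Omega\rangle\bigr).
\end{equation}
\end{definition}

From now on $\beta$ is fixed. For $\omega\in C$ and $u\in e-C^\circ$, put
\[
M_\omega(u)=\Delta(e-u)^{-\beta}\exp\langle(e-u)^{-1}-e,\omega\rangle .
\]

\begin{lemma}\label{lem:standard}
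Suppose $\Gamma(\beta,\Sigma;\Omega)$ exists. Then there is $\omega\in C$ with $\rank(\omega)=\rank(\Omega)$ such that, for each $0<t<1$, some $C$-valued random variable $X_t$ satisfies $\E\exp\langle u,X_t\rangle=M_{t\omega}(u)$ for all $u$ near $0$.
\end{lemma}

\begin{proof}
Put $a=(2\Sigma)^{-1/2}$, $X=P(a)S$ and $\omega=P(a)\Omega$. By (J2), $X$ and $\omega$ lie in $C$, and $\omega$ has the rank of $\Omega$. Moreover $2P(\sqrt\Sigma)=P(a)^{-1}$ and, for $v\in C^\circ$,
\[
\bigl((P(a)v)^{-1}+2\Sigma\bigr)^{-1}=P(a)(v^{-1}+e)^{-1}=P(a)\bigl(e-(e+v)^{-1}\bigr).
\]
So \eqref{eq:LT} at $u=P(a)v$ reads $\E\exp(-\langle v,X\rangle)=M_\omega(-v)$. Now take $v=(e-u)/t-e$, which lies in $C^\circ$ for $u$ near $0$ because $t<1$. This gives
\[
\E\Bigl[\exp\langle u,X/t\rangle\,\exp\bigl((1-\tfrac1t)\tr X\bigr)\Bigr]
=t^{r\beta}\exp\bigl((t-1)\tr\omega\bigr)\,M_{t\omega}(u).
\]
Since $M_{t\omega}(0)=1$, we can take $X_t=X/t$ under the probability measure whose density is proportional to $\exp((1-\frac1t)\tr X)$.
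\end{proof}

\subsection{A moment formula}

Let $\sigma_k(x)$ be the $k$th elementary symmetric function of the eigenvalues of $x$, with $\sigma_0=1$. Thus
\begin{equation}\label{eq:charpoly}
\Delta(se+x)=\sum_{k=0}^r\sigma_k(x)s^{r-k}.
\end{equation}
For $x\in C$ we have $\sigma_k(x)\geq0$, with equality exactly when $\rank(x)<k$. Below, $\binom\alpha i=\alpha(\alpha-1)\cdots(\alpha-i+1)/i!$ is the ordinary binomial coefficient.

\begin{proposition}\label{prop:moment}
Let $\nu=2\beta/d$, and suppose $\E\exp\langle u,X\rangle=M_\omega(u)$ for $u$ near $0$. Then, for $0\leq k\leq r$,
\begin{equation}\label{eq:moment}
\E\,\sigma_k(X)=\sum_{j=0}^k\binom{\nu-j}{k-j}\Bigl(\frac d2\Bigr)^{k-j}\frac{(r-j)!}{(r-k)!}\,\sigma_j(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Expand $\log M_\omega$ at $0$ by the spectral theorem, and apply Lemma \ref{lem:relation}. Since $\beta\tr(u)=\nu z$,
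\begin{align*}
\log M_\omega(u)&=\sum_{p\geq1}\Bigl(\frac\beta p\tr(u^p)+\langle\omega,u^p\rangle\Bigr)\\
&\equiv\sum_{p\geq1}(-z)^{p-1}\Bigl(\frac{\nu z}p+\langle\omega,u\rangle\Bigr)
=\nu\log(1+z)+\frac{\langle\omega,u\rangle}{1+z}.
\end{align*}
Exponentiating, we get
\begin{equation}\label{eq:collapse}
M_\omega(u)\equiv\sum_{j\geq0}(1+z)^{\nu-j}\,\frac{\langle\omega,u\rangle^j}{j!}.
\end{equation}

The moment generating function of $X$ is finite near $0$. So $X$ has moments of all orders, and the Taylor series of $M_\omega$ is $\sum_p\E\langle X,u\rangle^p/p!$. Taking expectations in the finite sum $\Delta(x+X)=\sum_p\partial_X^p\Delta(x)/p!$ therefore gives
\[
\E\,\Delta(x+X)=M_\omega(\partial)\Delta(x).
\]
Insert \eqref{eq:collapse} and restrict to the line $x=se$. On this line $z(\partial)=\frac d2\partial_e$ acts as $\frac d2\,\partial/\partial s$, and $\partial_\omega^j\Delta(se)/j!=\sigma_j(\omega)s^{r-j}$ by \eqref{eq:charpoly}. Hence
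\[
\E\,\Delta(se+X)=\sum_{j=0}^r\sigma_j(\omega)\Bigl(1+\frac d2\,\frac\partial{\partial s}\Bigr)^{\nu-j}s^{r-j}.
\]
Expand the binomial series and compare the coefficients of $s^{r-k}$.
\end{proof}

\begin{remark}
For real Wishart matrices arising from Gaussian samples, these expectations go back to de Waal \cite{deWaal}, Saw \cite{Saw}, and Shah and Khatri \cite{SK}. In \cite{May19} they correspond to the moments of the zonal polynomials indexed by $(1,\dots,1)$.
\end{remark}

\subsection{The Wallach set and the rank condition}

The Wallach set of $C$ is
\[
\Lambda=\Bigl\{0,\frac d2,\dots,\frac d2(r-2)\Bigr\}\cup\Bigl[\frac d2(r-1),\infty\Bigr).
\]

\begin{theorem}[Mayerhofer \cite{May19}]\label{th:main}
Let $\beta\geq0$, $\Sigma\in C^\circ$ and $\Omega\in C$, and suppose $\Gamma(\beta,\Sigma;\Omega)$ exists. Then
\begin{enumerate}
\item[(i)] $\beta\in\Lambda$;
\item[(ii)] $d\rank(\Omega)\leq2\beta$ whenever $\beta\in\{0,\frac d2,\dots,\frac d2(r-2)\}$.
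\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu=2\beta/d$. Both claims are trivial if $\nu\geq r-1$, so assume $\nu<r-1$ and put $n=\lfloor\nu\rfloor$. Then $n+2\leq r$. With $\omega$ and $X_t$ from Lemma \ref{lem:standard},
\[
q(t):=\E\,\sigma_{n+2}(X_t)\geq0,\qquad0<t<1,
\]
because $X_t\in C$. By \eqref{eq:moment} and $\sigma_j(t\omega)=t^j\sigma_j(\omega)$, the function $q$ is a polynomial. Its constant term is a positive multiple of
\[
\nu(\nu-1)\cdots(\nu-n)(\nu-n-1).
\]
If $n<\nu<n+1$, this product is negative, which contradicts $q(t)\geq0$ for small $t$. So $\nu=n$, and (i) is proved.

As $\nu=n$, the coefficients $\binom{n-j}{n+2-j}$ vanish for $0\leq j\leq n$, and two terms remain:
\[
q(t)=-\frac d2(r-n-1)\,\sigma_{n+1}(\omega)\,t^{n+1}+\sigma_{n+2}(\omega)\,t^{n+2}.
\]
Divide by $t^{n+1}$ and let $t\downarrow0$. Since $r-n-1\geq1$, we get $\sigma_{n+1}(\omega)\leq0$. As $\omega\in C$, this means $\rank(\Omega)=\rank(\omega)\leq n=2\beta/d$, which is (ii).
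\end{proof}

\begin{proof}[Proof of Theorem \ref{th:matrix}]
Apply Theorem \ref{th:main} to $C=\mathcal S_m^+$. Here $r=m$ and $d=1$, and \eqref{eq:LT} is \eqref{eq:matrixLT}.
\end{proof}

\appendix

\section{Facts on Euclidean Jordan Algebras}\label{app}

All references in this appendix are to Faraut and Kor\'anyi \cite{FK}. A Jordan frame is a family of primitive idempotents $c_1,\dots,c_r$ with sum $e$ and with $c_ic_j=0$ for $i\neq j$. The inner product satisfies $\langle xy,w\rangle=\langle y,xw\rangle$ (Proposition II.4.3).

\begin{enumerate}
\item[(J1)] \emph{Spectral theorem} (Theorem III.1.2). Every $x\in V$ equals $\sum_i\lambda_ic_i$ for some Jordan frame and real eigenvalues $\lambda_i$. The trace $\tr x=\sum_i\lambda_i$ is linear, and $\Delta(x)=\prod_i\lambda_i$ is a homogeneous polynomial of degree $r$. Powers, inverses and square roots are taken on the eigenvalues, and $\rank(x)$ is the number of non-zero eigenvalues. The sets $C$ and $C^\circ$ consist of the elements with non-negative and with positive eigenvalues, respectively. An idempotent is primitive exactly when its trace is one.

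\item[(J2)] \emph{Quadratic representation} (Propositions II.3.1, II.3.3, III.2.2, III.4.2 and IV.3.1). For $a\in C^\circ$, the linear map $P(a)x=2a(ax)-a^2x$ is self-adjoint, with inverse $P(a^{-1})$. It preserves $C$, $C^\circ$ and the rank of elements of $C$. Furthermore $P(a)e=a^2$ and $\Delta(P(a)x)=\Delta(a)^2\Delta(x)$, and $(P(a)x)^{-1}=P(a^{-1})x^{-1}$ for invertible $x$.

\item[(J3)] \emph{Peirce decomposition} (Theorem IV.2.1, Corollary IV.2.6 and Proposition IV.1.4). Each Jordan frame gives an orthogonal decomposition
\[
V=\bigoplus_i\mathbb Rc_i\oplus\bigoplus_{i<j}V_{ij},\qquad\dim V_{ij}=d.
\]
For $v\in V_{ij}$ one has $c_iv=c_jv=v/2$ and $c_lv=0$ for $l\neq i,j$. Moreover $\tr v=0$ and $v^2=\frac12\langle v,v\rangle(c_i+c_j)$.
\end{enumerate}

For real symmetric matrices, the Jordan product is $(xy+yx)/2$, the trace and determinant are the usual ones, and $P(a)x=axa$. The primitive idempotents are the orthogonal projections of rank one. The matrix units $E_{ii}$ form a Jordan frame, for which $V_{ij}=\mathbb R(E_{ij}+E_{ji})$.

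\end{document}
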